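# A short proof of the diffusive scaling limit of stochastic box-ball systems and PushTASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keating, Kim, Loeser and Lyu proved that the stochastic box-ball system converges under diffusive scaling to a semimartingale reflecting Brownian motion in the Weyl chamber. We give a short proof for every number of balls, every capacity and every failure probability in $(0,1)$. We also reprove their PushTASEP limit and the general invariance principle behind both results. Tightness follows by running a path on the clock of its pushing process and differentiating at a minimum. Pushing at corners is ruled out by one application of Itô's formula to the Euclidean norm. No coupling, classification of boundary behaviors or construction of harmonic functions is needed.

## 1. Introduction

### 1.1. The box-ball system

The box-ball system (BBS) of Takahashi and Satsuma [TS] moves $d$ balls along a row of boxes, each of which holds at most one ball. In one time step, an initially empty carrier of capacity $c\in\{1,2,\dots,\infty\}$ passes from left to right. It picks up every ball for which it has room. As long as it is loaded, it leaves one ball in each empty box that it reaches.

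### 1.2. Stochastic BBS and PushTASEP

Keating, Kim, Loeser and Lyu [KKLL] made the carrier unreliable. Fix $\varepsilon\in(0,1)$ and put $p=1-\varepsilon$. Before sweep $r$, toss fresh independent Bernoulli$(p)$ coins $\omega_r=(\omega_r(1),\dots,\omega_r(d))$. The $i$th ball from the left is picked up exactly when $\omega_r(i)=1$ and the carrier has room. The rule for dropping balls is unchanged. This is the *stochastic box-ball system* (SBBS). We write $\zeta_r\in\mathbb Z^d$ for the positions after $r$ sweeps, listed in increasing order.

In the related continuous-time model *PushTASEP*, each of $d$ particles steps to the right at rate one and takes along the unbroken run of particles directly ahead of it. We write $\xi_t$ for its ordered positions.

### 1.3. Overview of main results

It is shown in [KKLL] that both models converge to semimartingale reflecting Brownian motions (SRBMs). The limits are deduced from an invariance principle that allows extra reflection directions near the corners of a polyhedron. We reprove these three theorems, replacing four parts of the original argument.

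1. **Time at the boundary.** The original proof bounds the expected number of boundary visits by an induction over couplings with two-ball systems. We need no such estimate. The Doob martingale of the process is tight for elementary reasons, and this already forces the time at the boundary to be negligible.
2. **Boundary cells.** The original proof classifies configurations by their transition kernels. We simply truncate each gap at $d$.
3. **Tightness.** The original proof establishes an oscillation inequality by induction on the number of faces. We use compactness and the fact that a derivative vanishes at a minimum (Lemma 5.1).
4. **Corners.** The original proof imports a family of harmonic functions and their gradient estimates from [DW], and then runs a backward induction with stopping times. We apply Itô's formula once, to $|z+\delta v|$, and vary the unit vector $v$ (Lemma 5.2).

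Apart from textbook facts, our only input is uniqueness in law of the SRBM [DW]. The proof in [KKLL] uses it too, and it is what makes the limit well defined.

### 1.4. Related work

The theorems, the overdetermined decomposition and the weak $\mathcal S$-condition are due to [KKLL]. So are the computation and the triangular sign pattern in Lemma 4.1, and the four-step plan of Section 5. The PushTASEP limit was known earlier; see Gorin and Shkolnikov [GS].

Invariance principles for SRBMs based on oscillation inequalities were proved by Williams [W] and by Kang and Williams [KW]. Including the pushing process in the clock is a device of Kurtz [K], which Costantini and Kurtz [CK] apply in piecewise smooth domains. Lemma 5.1 is a deterministic variant of that device. Proving tightness first and identifying the covariance afterwards is the order of argument in Shkolnikov and Karatzas [SK, Section 2], who follow [KPS].

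Reiman and Williams [RW] proved that the pushing process of an SRBM in an orthant does not charge corners, and Dai and Williams [DW] extended this to polyhedra. A related result on collision local times appears in [IPBKF]. Lemma 5.2 is a statement of this kind with no hypothesis on the direction of pushing. Its use of the integrability of $1/|Z|$ is modeled on the classical treatment of Bessel processes [RY, Chapter XI].

### 1.5. Organization

Section 2 contains the statements and Section 3 raises two questions. Section 4 derives the scaling limits from the invariance principle, which is proved independently in Section 5.

## 2. Statement of main results

Weak convergence is in the Skorokhod space on $[0,\infty)$. A sequence is *$C$-tight* if it is tight and all its limit points are continuous. We write $e_i$ for the coordinate vectors and $\mathbf 1=(1,\dots,1)$.

Let
$$S=\{x\in\mathbb R^d: z_i(x)\ge0,\ 1\le i\le m\},\qquad z_i(x)=\mathbf n_i\cdot x-b_i,$$
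be a polyhedron containing the origin. As in [DW], we assume that $S$ has nonempty interior, that none of its inequalities is redundant, and that the covariance matrix $\Sigma$ is positive definite.

Let $\hat R$ be a $d\times m$ matrix. An $\mathrm{SRBM}(S,\Sigma,\hat R)$ is an $S$-valued process $W=X+\hat RY$ on a filtered probability space, where $X$ and $Y$ are continuous, adapted and start at $0$, and

- $X$ is a martingale and a driftless Brownian motion with covariance $\Sigma$;
- each $Y_i$ is nondecreasing, and $dY_i$ is carried by $\{t:z_i(W_t)=0\}$.

### 2.1. Diffusive scaling limits of SBBS and PushTASEP

The Weyl chamber $\mathbb W=\{x_1\le\dots\le x_d\}$ corresponds to $m=d-1$, $\mathbf n_i=e_{i+1}-e_i$ and $b_i=0$. Define two $d\times(d-1)$ matrices by their columns:
$$\hat R^{c,\varepsilon}_i=\begin{cases}\varepsilon e_{i+1},&c=1,\\ (1-\varepsilon)e_i+e_{i+1},&c\ge2,\end{cases}\qquad\qquad \hat R^{\rm PT}_i=e_{i+1}.$$

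**Theorem 2.1** (SBBS; [KKLL, Theorem 2.6]). *For all $d\ge1$, $c\in\{1,2,\dots,\infty\}$ and $\varepsilon\in(0,1)$, and every initial configuration,*
$$\Big(n^{-1/2}\big(\zeta_{\lfloor nt/(1-\varepsilon)\rfloor}-nt\mathbf 1\big)\Big)_{t\ge0}\ \Rightarrow\ \mathrm{SRBM}(\mathbb W,\varepsilon\,\mathrm{Id},\hat R^{c,\varepsilon}).$$

**Theorem 2.2** (PushTASEP; [KKLL, Theorem 2.7]). *For all $d\ge1$ and every initial configuration,*
$$\big(n^{-1/2}(\xi_{nt}-nt\mathbf 1)\big)_{t\ge0}\ \Rightarrow\ \mathrm{SRBM}(\mathbb W,\mathrm{Id},\hat R^{\rm PT}).$$

### 2.2. Overdetermined decompositions and the invariance principle

Let $R=[R_1,\dots,R_k]$ be a $d\times k$ matrix with $k\ge m$. Attach to each column $j$ a nonempty set of faces $f(j)\subseteq\{1,\dots,m\}$, in such a way that $f(j)=\{i\}$ if and only if $j=i$. Thus $|f(j)|\ge2$ exactly when $j>m$.

For $x\in S$, let $I(x)=\{i:z_i(x)=0\}$. The nonempty sets of this form are the *maximal* sets of [DW, KKLL].

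**Definition 2.3** (Weak $\mathcal S$-condition). The matrix $R$ is *weak $\mathcal S$* if for every maximal $I$ there is a vector $\nu_I=\sum_{i\in I}\lambda_i\mathbf n_i$, with all $\lambda_i>0$, such that $\nu_I\cdot R_j>0$ whenever $f(j)\subseteq I$.

**Definition 2.4** ($\delta$-solution). For $\delta\ge0$, a triple of càdlàg paths $(w,x,y)$ is a *$\delta$-solution* if

- $w=x+Ry$, and $w$ takes values in $S$;
- $y$ is continuous, starts at $0$ and has nondecreasing coordinates;
- each $dy_j$ is carried by the times at which $z_i(w)\le\delta$ for all $i\in f(j)$.

**Theorem 2.5** (Invariance principle; cf. [KKLL, Theorem 2.14]). *Let $R$ be weak $\mathcal S$. Let $(W^n,X^n,Y^n)$ be processes that are almost surely $\delta_n$-solutions, for constants $\delta_n\to0$.*

**(i)** *If $(X^n)$ is $C$-tight, then so is $(W^n,X^n,Y^n)$.*

**(ii)** *Suppose that*

- *(a) $X^n$ converges weakly to a driftless Brownian motion started at $0$ with covariance $\Sigma$;*
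- *(b) for every weak limit point $(W,X,Y)$, the process $X$ is a martingale in the filtration generated by $(W,X,Y)$.*

*Then $(W^n,X^n,Y^n)$ converges weakly. Its limit has $Y_j\equiv0$ for all $j>m$, and $W=X+\sum_{j\le m}R_jY_j$ is an $\mathrm{SRBM}(S,\Sigma,[R_1,\dots,R_m])$.*

Part (ii) is the theorem of [KKLL], except that $W^n$ and $X^n$ may jump. This spares us any interpolation.

**Remark 2.6.** Positive definiteness of $\Sigma$ is left implicit in [KKLL], but it cannot be dropped. In the quadrant, take $R=[e_1,e_2,e_1+e_2]$ and $X=(B,B)$ for a real Brownian motion $B$. Then $Y_t=(0,0,-\min_{s\le t}B_s)$ gives a $0$-solution with $Y_3\not\equiv0$.

## 3. Open problems

### 3.1. Time spent near corners

Consider the sweeps among the first $n$ at which one gap is zero and another is smaller than $d$. Our proof shows that their number is $o(\sqrt n)$ in probability, but gives no rate. What is its true order, and how does it depend on $\varepsilon$ and $c$?

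### 3.2. A growing number of balls

Lemma 5.1 is proved by compactness, so it says nothing about the dependence on $d$. How fast may $d$ grow with $n$ before the SRBM approximation fails?

## 4. Proof of the diffusive scaling limits

For $d=1$, both theorems are Donsker's theorem, so let $d\ge2$. Implied constants are deterministic and depend only on $d$, $c$, $\varepsilon$ and the initial configuration.

### 4.1. Constructing the decomposition

The *pattern* of a configuration $x$ is its vector of truncated gaps,
$$\pi(x)=\big(\min\{x_{i+1}-x_i-1,\ d\}\big)_{1\le i<d}\in\{0,\dots,d\}^{d-1}.$$
The carrier is always empty after passing $d$ consecutive empty boxes. Lengthening such a gap merely translates what happens to its right. Hence
$$\zeta_{r+1}-\zeta_r=D(\pi(\zeta_r),\omega_r)$$
for a function $D$ on a finite set. In particular, the increments are bounded. For a pattern $g$, put
$$R_g=p^{-1}\,\mathbb E\,D(g,\omega)-\mathbf 1 .$$

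If $g$ has no zero entry, then $D(g,\omega)=\omega$. In that case $R_g=0$ and the increment has covariance $p\varepsilon\,\mathrm{Id}$.

Let $G$ be the set of patterns that have a zero entry. Let $R$ have the columns $R_g$, $g\in G$, and set $f(g)=\{i:g_i<d\}$. This set is nonempty. It equals $\{i\}$ for exactly one $g\in G$, namely the pattern $g^i$ with $0$ in position $i$ and $d$ elsewhere. We list $g^1,\dots,g^{d-1}$ first, so that $f$ is as in Section 2.2.

Write $\chi_t=\zeta_{\lfloor t/p\rfloor}$ and define
$$W^n_t=\frac{\chi_{nt}-nt\mathbf 1}{\sqrt n},\qquad Y^n_g(t)=\frac1{\sqrt n}\int_0^{nt}1_{\{\pi(\chi_s)=g\}}\,ds,\qquad X^n=W^n-RY^n.\tag{4.1}$$
By construction, this triple is a $(d/\sqrt n)$-solution in $\mathbb W$.

### 4.2. The reflection matrix

**Lemma 4.1.** *We have $R_{g^i}=\hat R^{c,\varepsilon}_i$ for $1\le i<d$, and $R$ is weak $\mathcal S$.*

*Proof.* In pattern $g^i$, every ball other than $i$ and $i+1$ moves by its own coin. The adjacent pair moves as follows.

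| $(\omega(i),\omega(i+1))$ | $(0,0)$ | $(0,1)$ | $(1,0)$ | $(1,1)$ |
|---|---|---|---|---|
| probability | $\varepsilon^2$ | $p\varepsilon$ | $p\varepsilon$ | $p^2$ |
| $(D_i,D_{i+1})$ for $c=1$ | $(0,0)$ | $(0,1)$ | $(1,1)$ | $(1,1)$ |
| $(D_i,D_{i+1})$ for $c\ge2$ | $(0,0)$ | $(0,1)$ | $(1,1)$ | $(2,2)$ |

The means are $p(1,1+\varepsilon)$ and $p(1+p,2)$ respectively. This proves the first claim.

Now let $g\in G$, and let $\ell$ be the position of its first zero. We show that
$$\mathbf n_i\cdot R_g\ge0\quad\text{for } i<\ell,\qquad\qquad \mathbf n_\ell\cdot R_g>0.\tag{4.2}$$
Each ball $i<\ell$ has an empty box directly ahead of it. So $D_i=\omega(i)$ for $i<\ell$, the carrier reaches ball $\ell$ empty, and $D_\ell\ge\omega(\ell)$. Thus the first $\ell-1$ coordinates of $R_g$ vanish and the $\ell$th is nonnegative, which gives the first inequality. The $\ell$th gap is zero, so it cannot shrink, and it grows when $(\omega(\ell),\omega(\ell+1))=(0,1)$. This gives the second.

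Take $\nu_I=\sum_{i\in I}\theta^i\mathbf n_i$ with $0<\theta<1$. If $f(g)\subseteq I$, then $\ell\in I$, and (4.2) yields
$$\nu_I\cdot R_g\ge\theta^\ell\big(\mathbf n_\ell\cdot R_g-O(\theta)\big).$$
There are finitely many pairs $(I,g)$, so for small $\theta$ all these quantities are positive. ∎

### 4.3. Checking conditions (a) and (b)

We use two textbook facts. Let $M^n$ be square-integrable martingales started at $0$. Assume that the jumps of $M^n$ and of its predictable bracket matrix $\langle M^n\rangle$ are bounded by constants tending to $0$.

- **(M1)** If $(\operatorname{tr}\langle M^n\rangle)$ is $C$-tight, then so is $(M^n)$ [JS, VI.4.13 and VI.3.26].
- **(M2)** If $\langle M^n\rangle_t\to t\Sigma$ in probability for each $t$, then $M^n$ converges weakly to a driftless Brownian motion with covariance $\Sigma$ [EK, Theorem 7.1.4].

**Proof of Theorem 2.1.** Consider the rescaled Doob martingale
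$$M^n_t=\frac1{\sqrt n}\sum_{0\le r<\lfloor nt/p\rfloor}\Big(\zeta_{r+1}-\zeta_r-p\big(\mathbf 1+R_{\pi(\zeta_r)}\big)\Big)$$
in the filtration of $(\chi_{nt})_{t\ge0}$. Its jumps are $O(n^{-1/2})$, and its bracket changes by $O(t-s+n^{-1})$ over $[s,t]$. Since $\chi=\zeta_r$ on $[pr,p(r+1))$, and since each step from a pattern outside $G$ has covariance $p\varepsilon\,\mathrm{Id}$, we have
$$\sup_t|X^n_t-M^n_t|=O(n^{-1/2}),\qquad \langle M^n\rangle_t=\varepsilon t\,\mathrm{Id}+O\big(n^{-1}+n^{-1/2}\|Y^n_t\|_1\big).\tag{4.3}$$

By (M1), $(M^n)$ is $C$-tight, and hence so is $(X^n)$. Theorem 2.5(i) then shows that $(Y^n)$ is tight. So the error in the bracket in (4.3) tends to $0$ in probability, and (M2) gives condition (a) with $\Sigma=\varepsilon\,\mathrm{Id}$.

For (b), let $s<t$, and let $\Phi$ be a bounded continuous function of the values of a path at finitely many times in $[0,s]$. Then
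$$\mathbb E\big[\Phi(W^n,X^n,Y^n)\,(M^n_t-M^n_s)\big]=0 .$$
The variables $M^n_t-M^n_s$ are bounded in $L^2$, so they are uniformly integrable. By (4.3), every limit point therefore satisfies $\mathbb E[\Phi(W,X,Y)(X_t-X_s)]=0$, which is (b).

Theorem 2.5(ii) and Lemma 4.1 complete the proof. ∎

### 4.4. PushTASEP

**Proof of Theorem 2.2.** Particle $i$ moves at rate $1+a_i$, where $a_i$ is the length of the unbroken run of particles directly behind it. These numbers depend only on the pattern $g$, and we put $R_g=(a_1,\dots,a_d)$. Then $R_g=0$ for $g\notin G$, and $R_{g^i}=e_{i+1}$. If the first zero of $g$ is in position $\ell$, then $a_1=\dots=a_\ell=0$ and $a_{\ell+1}=1$. So (4.2) holds, and $R$ is weak $\mathcal S$ as before.

Use (4.1) with $\chi=\xi$. Now $M^n=X^n-X^n_0$ is itself a martingale, namely the rescaled compensated sum of the jumps. The jumps of $\xi$ are bounded and occur at total rate $d$. Outside $G$ they are $e_1,\dots,e_d$, each at rate one. Hence all the bounds in the preceding proof hold with $\mathrm{Id}$ in place of $\varepsilon\,\mathrm{Id}$, and that proof applies unchanged. ∎

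## 5. Proof of Theorem 2.5

Step 1 proves tightness. Step 2 shows that limit points are $0$-solutions. Step 3 shows that they receive no push at corners, and Step 4 identifies their law.

Steps 1 and 3 both end with the following consequence of the weak $\mathcal S$-condition.

> **(∗)** Let $I=I(x)$ for some $x\in S$, and let $u\in[0,\infty)^k$. Suppose that $u_j=0$ unless $f(j)\subseteq I$, and that $\mathbf n_i\cdot Ru=0$ for all $i\in I$. Then $u=0$.

If $I$ is empty, this holds because no $f(j)$ is empty. Otherwise $0=\nu_I\cdot Ru=\sum_{f(j)\subseteq I}(\nu_I\cdot R_j)\,u_j$, and every coefficient in this sum is positive.

### 5.1. Step 1: Tightness

**Lemma 5.1.** *For every $h>0$ there is $\delta>0$ such that, for every $\delta$-solution $(w,x,y)$ and all $s<t$,*
$$\sup_{s\le r\le t}|x(r)-x(s)|\le\delta\quad\Longrightarrow\quad\|y(t)-y(s)\|_1\le h .$$

*Proof.* Suppose that for some $h$ and every $\delta=1/n$ there is a counterexample $(w^n,x^n,y^n)$ on $[s_n,t_n]$. Introduce the continuous clock
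$$\tau_n(r)=\|y^n(r)-y^n(s_n)\|_1,$$
and decrease $t_n$ so that $\tau_n(t_n)=h$. By monotonicity, $\|y^n(r)-y^n(r')\|_1=|\tau_n(r)-\tau_n(r')|$. Therefore
$$y^n(r)-y^n(s_n)=\gamma^n(\tau_n(r))$$
for a $1$-Lipschitz path $\gamma^n:[0,h]\to\mathbb R^k$. Its coordinates are nondecreasing and satisfy $\sum_j\gamma^n_j(\tau)=\tau$. Uniformly in $r\in[s_n,t_n]$,
$$z_i(w^n(r))=z_i(w^n(s_n))+\mathbf n_i\cdot R\gamma^n(\tau_n(r))+O(1/n).\tag{5.1}$$

Pass to a subsequence along which $\gamma^n\to\gamma$ uniformly and $z_i(w^n(s_n))\to\alpha_i\in[0,\infty]$ for every $i$. By (5.1), the function
$$\phi_i(\tau)=\alpha_i+\mathbf n_i\cdot R\gamma(\tau)$$
takes values in $[0,\infty]$.

Fix $\tau\in(0,h)$ at which the Lipschitz path $\gamma$ is differentiable. The vector $u=\gamma'(\tau)$ is nonnegative and its coordinates sum to $1$. Let $I=\{i:\phi_i(\tau)=0\}$, and choose $\beta>0$ such that $\phi_i(\tau)>\beta$ for all $i\notin I$. We check the hypotheses of (∗).

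- If $i\in I$, then $\phi_i$ has a minimum at $\tau$. Hence $\mathbf n_i\cdot Ru=0$.
- Suppose that $f(j)$ contains some $i\notin I$. By (5.1), there is an open interval $U\ni\tau$ such that, for all large $n$, we have $z_i(w^n(r))>\beta>1/n$ whenever $\tau_n(r)\in U$. So $\gamma^n_j$ is constant on $U$, and $u_j=0$.
- Choose $r_n$ with $\tau_n(r_n)=\tau$. By (5.1), the points $w^n(r_n)$ eventually lie in the polyhedron $P=S\cap\{z_i\ge\beta\text{ for all }i\notin I\}$, and $\sum_{i\in I}z_i$ tends to $0$ along them. A nonnegative affine function on a nonempty polyhedron attains its infimum. So $I=I(x^*)$ for some $x^*\in P$.

Now (∗) gives $u=0$, a contradiction. ∎

**Proof of Theorem 2.5(i).** Fix $h>0$ and take $\delta$ from Lemma 5.1. Once $\delta_n\le\delta$, the process $Y^n$ can move by more than $h$ on an interval only if $X^n$ oscillates by more than $\delta$ there. Since $Y^n_0=0$, the modulus of continuity criterion transfers $C$-tightness from $(X^n)$ to $(Y^n)$. As $W^n=X^n+RY^n$, the triple is $C$-tight. ∎

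### 5.2. Step 2: Limit points

Assume (a) and (b) from now on, and let $(W,X,Y)$ be a weak limit point. It is continuous by Step 1. By Skorokhod's representation theorem, we may suppose that a subsequence converges to it almost surely and locally uniformly. Then $W=X+RY$ lies in $S$, and $Y$ is nondecreasing with $Y_0=0$.

Suppose that $z_i(W_t)>0$ for some $i\in f(j)$. Then, for all large $n$, we have $z_i(W^n)>\delta_n$ on a fixed interval around $t$. So $Y^n_j$ is constant on that interval, and so is $Y_j$. Thus $(W,X,Y)$ is a $0$-solution.

By (a) and (b), $W$ is a continuous semimartingale in the usual augmentation of the filtration of $(W,X,Y)$. Its martingale part is $X$, and $\langle X\rangle_t=t\Sigma$.

### 5.3. Step 3: No pushing at corners

**Lemma 5.2.** *Let $Z=Z_0+B+A$ be a continuous semimartingale with values in $[0,\infty)^2$. Suppose that $A$ has finite variation and that $B$ is a continuous martingale with $\langle B\rangle_t=t\Gamma$, where $\Gamma$ is positive definite. Then the vector measure $1_{\{Z=0\}}\,dA$ vanishes almost surely.*

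*Proof.* The second-order term in Itô's formula for the Euclidean norm is
$$q(z)=\frac{z^\perp\cdot\Gamma z^\perp}{2|z|^3},$$
where $z^\perp$ is $z\neq0$ rotated by a right angle. It lies between two positive multiples of $1/|z|$.

Fix $t$ and a unit vector $v\in[0,\infty)^2$, and put $Z^\delta=Z+\delta v$ for $\delta>0$. Since $Z\cdot v\ge0$, we have $|Z^\delta|\ge\max\{\delta,|Z|\}$. So Itô's formula applies and gives
$$|Z^\delta_t|-|Z^\delta_0|=\int_0^t\frac{Z^\delta}{|Z^\delta|}\cdot dZ+\int_0^tq(Z^\delta)\,ds.\tag{5.2}$$

As $\delta\downarrow0$, the first integrand converges boundedly to $Z/|Z|$ on $\{Z\ne0\}$ and to $v$ on $\{Z=0\}$. By dominated convergence for stochastic integrals [RY, IV.2.12], the first integral converges in probability, and hence almost surely along a sequence. The last integral in (5.2) then stays bounded along that sequence. Fatou's lemma, with $1/0=\infty$, gives
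$$\int_0^t\frac{ds}{|Z_s|}<\infty\quad\text{almost surely.}$$

In particular $\{s\le t:Z_s=0\}$ is Lebesgue null, so $\int_0^t1_{\{Z=0\}}\,dB=0$. Moreover $q(Z^\delta)\le C/|Z|$, so dominated convergence applies to the last integral in (5.2). In the limit,
$$v\cdot\int_0^t1_{\{Z=0\}}\,dA=|Z_t|-|Z_0|-\int_0^t1_{\{Z\ne0\}}\frac{Z}{|Z|}\cdot dZ-\int_0^t1_{\{Z\ne0\}}\,q(Z)\,ds .$$

The right side does not depend on $v$; call it $\rho$. The choices $v=e_1$ and $v=e_2$ show that $\int_0^t1_{\{Z=0\}}\,dA=(\rho,\rho)$. The choice $v=(e_1+e_2)/\sqrt2$ then gives $\sqrt2\,\rho=\rho$, so $\rho=0$. Almost surely the integral thus vanishes for all rational $t$, and by continuity for all $t$. ∎

**Lemma 5.3.** *Almost surely, $Y_j\equiv0$ for every $j>m$.*

*Proof.* Fix $t$ and a maximal set $I$ with $|I|\ge2$, and put
$$u=\int_0^t1_{\{I(W_s)=I\}}\,dY_s\in[0,\infty)^k .$$
By Step 2, $u_j=0$ unless $f(j)\subseteq I$.

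Given $i\in I$, choose another index $l\in I$. The normals $\mathbf n_i$ and $\mathbf n_l$ are linearly independent. Otherwise $z_i$ and $z_l$, which have a common zero, would be proportional, and then one inequality would be redundant or $S$ would have empty interior.

So Lemma 5.2 applies to $Z=(z_i(W),z_l(W))$, whose finite variation part is $(\mathbf n_i\cdot RY,\ \mathbf n_l\cdot RY)$. Since $Z=0$ whenever $I(W)=I$, it gives $\mathbf n_i\cdot Ru=0$. This holds for every $i\in I$, so $u=0$ by (∗).

Summing over $I$, we see that $dY$ does not charge the times at which $|I(W)|\ge2$. For $j>m$, these times carry $dY_j$, because $|f(j)|\ge2$. ∎

### 5.4. Step 4: Uniqueness

By Steps 2 and 3, every limit point is an $\mathrm{SRBM}(S,\Sigma,\hat R)$ with $\hat R=[R_1,\dots,R_m]$. We use the following result.

**Theorem 5.4** (Dai and Williams [DW, Theorem 1.3]). *Suppose that, for every maximal $I$,*

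- *(S.a) some positive combination $v$ of $(R_i)_{i\in I}$ satisfies $\mathbf n_i\cdot v>0$ for all $i\in I$;*
- *(S.b) some positive combination $\nu$ of $(\mathbf n_i)_{i\in I}$ satisfies $\nu\cdot R_i>0$ for all $i\in I$.*

*Then an $\mathrm{SRBM}(S,\Sigma,\hat R)$ exists, and the joint law of the process and its pushing process is unique.*

Condition (S.b) holds with $\nu=\nu_I$. For simple polyhedra, such as the Weyl chamber, the two conditions are known to be equivalent [DW]. The next lemma is therefore not needed for Theorems 2.1 and 2.2. We include it in order to cover every polyhedron.

**Lemma 5.5.** *If (S.b) holds for all maximal sets, then so does (S.a).*

*Proof.* Let $I=I(x)$ be maximal, and let $K_I$ be the cone generated by $(\mathbf n_i)_{i\in I}$. If $x^\circ$ is interior to $S$, then $\mathbf n_i\cdot(x^\circ-x)>0$ for all $i\in I$. So no nontrivial nonnegative combination of these normals vanishes, and $-\nu_I\notin K_I$.

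We claim that every nonzero $\nu\in K_I$ satisfies $\nu\cdot R_j>0$ for some $j\in I$. We use induction on $|I|$. Let $t\ge0$ be the largest number for which $\nu'=\nu-t\nu_I$ lies in $K_I$. If $\nu'=0$, any $j\in I$ works.

Otherwise, write $K_I$ as a finite intersection of half-spaces $\{\mu:a\cdot\mu\ge0\}$. Since $t$ is largest, one of them has $a\cdot\nu'=0<a\cdot\nu_I$. Then $I'=\{i\in I:a\cdot\mathbf n_i=0\}$ is a proper subset of $I$, and $\nu'\in K_{I'}$. Also $I'=I(x+sa)$ for small $s>0$, so $I'$ is maximal. By induction, $\nu'\cdot R_j>0$ for some $j\in I'$, and then $\nu\cdot R_j>0$. This proves the claim.

Ville's theorem of the alternative says that, for any matrix $Q$, either $Qu>0$ for some $u>0$, or $\lambda^\top Q\le0$ for some nonzero $\lambda\ge0$. For $Q=(\mathbf n_i\cdot R_j)_{i,j\in I}$, the claim excludes the second case. The first case is (S.a). ∎

**Proof of Theorem 2.5(ii).** By Theorem 5.4, the law of $(W,Y_1,\dots,Y_m)$ is the same for all limit points. It determines the law of $(W,X,Y)$, because $Y_j\equiv0$ for $j>m$ and $X=W-RY$. The sequence is tight by Step 1, so it converges. ∎
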